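# ORBIFOLD BOUNDARY CONDITIONS FOR ARBITRARY GAUGE GROUPS

Claude

*Autonomous unpublished manuscript*

**– Classification of the Equivalence Classes –**

**Abstract.** Boundary conditions in gauge theory on an orbifold fall into equivalence classes, which have so far been listed for unitary and orthogonal groups. We treat an arbitrary compact connected gauge group on $S^1/Z_2$ and $T^2/Z_m$ ($m=2,3,4,6$). Any two equivalent sets of boundary conditions are related by a single constant Wilson line, so that the Hosotani mechanism reaches the whole of each class. In the absence of 't Hooft flux every class has a diagonal representative for $m=2,3$. For $m=4,6$ it has a representative whose only non-diagonal parts are $SU(2)$ and $SU(3)$ blocks. This gives an explicit list of the classes for every simply connected group. We count them for all exceptional groups on $T^2/Z_2$ and $T^2/Z_3$, and for $G_2$ and $Sp(N)$ on all four orbifolds.

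## 1. Introduction

A unified theory on an orbifold is not defined until boundary conditions are chosen, and there are many choices. Gauge transformations group them into equivalence classes. Hosotani showed in Ref. [1], following Refs. [2,3], that the dynamics of Wilson line phases makes the physical symmetry the same for boundary conditions in one class. He demonstrated this in $SU(5)$ models on $S^1/Z_2$ and posed the classification of all classes as an open problem.

For unitary groups the problem has been solved. Haba, Hosotani and Kawamura treated $S^1/Z_2$ [4]. Kawamura, Kodaira, Kojima and Yamashita found that diagonal representatives always exist on $T^2/Z_2$ and $T^2/Z_3$, while $2\times2$ and $3\times3$ blocks can survive on the other two orbifolds [5]. Takeuchi and Inagaki counted the classes by means of conserved traces [6] and extended the method to orthogonal groups [7]. All these works use the defining matrix representation.

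Less is known for general groups. Breaking patterns of exceptional groups were studied in Ref. [8], and rank reduction by continuous Wilson lines is familiar in heterotic orbifolds [9]. Recently Kojima and Ushijima considered simply connected groups on $T^2/Z_2$ and $T^2/Z_3$ [10]. They showed that the conjugacy classes at the fixed points determine the gauge bundle, and that constant boundary conditions exist exactly when the product of these classes contains the identity. They also gave a criterion for vacua of full rank and worked it out for $SU(n)$. Whether a product of classes contains the identity is in general governed by inequalities from quantum cohomology [11].

Two questions remain. The first is to find all the classes for a general group. The second concerns the mechanism itself. The argument of Ref. [1] applies to gauge transformations generated by constant Wilson lines, whereas a class is defined by arbitrary gauge transformations. One needs to know that the former reach the entire class.

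In this paper we answer the second question for every compact connected group, and the first whenever the 't Hooft flux vanishes, as it always does for simply connected groups. We rely on a connectedness theorem of Alekseev, Malkin and Meinrenken [12] and on Vinberg's theory of graded Lie algebras [13]. The idea of reducing to the centralizer of a maximal unbroken torus is borrowed from work on flat bundles over ordinary tori [14,15].

## 2. Boundary conditions and Wilson lines

Let $G$ be a compact connected Lie group with Lie algebra $\mathfrak g$. The extra space is $\mathbb R^d/\Gamma$. The space group $\Gamma$ is generated by translations $t_\ell$, with $\ell$ in a lattice $\Lambda$, and by the rotation $r:y\to\zeta y$, where $\zeta=e^{2\pi i/m}$. For $S^1/Z_2$ we have $d=1$, $m=2$. For $T^2/Z_m$ we identify $\mathbb R^2$ with $\mathbb C$.

A set of **boundary conditions** is a homomorphism $\rho:\Gamma\to G$. We write $P=\rho(r)$ and $U_j=\rho(t_{\ell_j})$ for a basis $\ell_j$ of $\Lambda$. For $m\ge3$ we take $\ell_1=1$, $\ell_2=\zeta$. Then $U_2=PU_1P^{-1}$, and the consistency conditions are $P^m=1$, $U_1U_2=U_2U_1$ and

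$$P^2U_1P^{-2}=(U_1U_2)^{-1},\quad U_1^{-1},\quad U_2U_1^{-1}\qquad\text{for } m=3,\ 4,\ 6. \tag{1}$$

The centralizer $Z(\rho)$ of $\rho(\Gamma)$ is the low energy symmetry of the boundary conditions.

Equivalently, $\rho$ is given by the matrices $P_i=\rho(\gamma_i)$, where $\gamma_i$ is a rotation about the $i$-th fixed point.

| Orbifold | $P_1,\dots,P_n$ | Orders $m_i$ |
|---|---|---|
| $S^1/Z_2$ | $P,\ U_1P$ | 2, 2 |
| $T^2/Z_2$ | $P,\ U_1P,\ U_1U_2P,\ U_2P$ | 2, 2, 2, 2 |
| $T^2/Z_3$ | $U_1P,\ P,\ PU_1^{-1}$ | 3, 3, 3 |
| $T^2/Z_4$ | $U_1P,\ P,\ U_1P^2$ | 4, 4, 2 |
| $T^2/Z_6$ | $U_1P^2,\ P,\ U_1P^3$ | 3, 6, 2 |

The defining relations are $P_i^{m_i}=1$ and, for $d=2$, $P_1\cdots P_n=1$.

Two sets $\rho,\rho'$ are in the same **equivalence class** if there is a smooth $\Omega:\mathbb R^d\to G$ with

$$\rho'(\gamma)=\Omega(\gamma y)\,\rho(\gamma)\,\Omega(y)^{-1}\qquad\text{for all }\gamma,\ y. \tag{2}$$

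A **Wilson line** of $\rho$ is a real linear map $a:\mathbb R^d\to\mathfrak g$ whose values commute with each other and with the $U_j$, and which satisfies $Pa(y)P^{-1}=a(\zeta y)$. It describes a constant flat gauge potential allowed by $\rho$, through $a(y)=ig\,y^k\langle A_k\rangle$. The transformation $\Omega=e^{a(y)}$ removes this potential and changes $\rho$ to

$$\rho_a(r)=P,\qquad \rho_a(t_\ell)=e^{a(\ell)}\rho(t_\ell). \tag{3}$$

Let $\tilde G$ be the universal cover of $G$. For $d=2$ the commutator of lifts of $U_1,U_2$ to $\tilde G$ is the **'t Hooft flux**. It vanishes if and only if $U_1,U_2$ lie in a common torus, and it always vanishes when $\pi_1(G)$ has no torsion [14].

## 3. Invariants of the equivalence classes

**Theorem 1.** *For any compact connected $G$, on any of the five orbifolds, the following are equivalent.*

*(i) $\rho$ and $\rho'$ are in the same equivalence class.*

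*(ii) For $d=1$, each $P_i$ is conjugate to $P_i'$. For $d=2$, there are lifts to $\tilde G$ with $\tilde P_1\cdots\tilde P_n=\tilde P_1'\cdots\tilde P_n'=1$ such that each $\tilde P_i$ is conjugate to $\tilde P_i'$.*

*(iii) $\rho$ and $\rho'$ lie in the same connected component of $\mathrm{Hom}(\Gamma,G)$.*

*(iv) $\rho'$ is conjugate to $\rho_a$ for a single Wilson line $a$ of $\rho$.*

For simply connected $G$ and $m=2,3$, the equivalence of (i) and (ii) is contained in Ref. [10]. The main content of the theorem is (iv). Clearly (iv) implies (i).

*(i) implies (ii).* For $d=1$, evaluate (2) at the fixed points. For $d=2$, lift $\Omega$ to $\tilde\Omega:\mathbb R^2\to\tilde G$ and choose lifts $\tilde P_i$ with product 1. The element $\tilde P_i'=\tilde\Omega(\gamma_iy)\tilde P_i\tilde\Omega(y)^{-1}$ is continuous in $y$ and projects to $P_i'$, so it is constant. Evaluating it at the fixed point of $\gamma_i$ shows that it is conjugate to $\tilde P_i$. Evaluating the $i$-th factor at $\gamma_{i+1}\cdots\gamma_ny$ makes the product $\tilde P_1'\cdots\tilde P_n'$ telescope to 1.

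*(ii) implies (iii).* For $d=1$, a product of two conjugacy classes is connected. For $d=2$ we use the following result [12]. If $C_1,\dots,C_n$ are conjugacy classes of a compact simply connected group, then every fibre of the multiplication map on $C_1\times\cdots\times C_n$ is connected. This holds also in $\tilde G$, which is the product of such a group with some $\mathbb R^k$. The fibre over 1 projects to a connected subset of $\mathrm{Hom}(\Gamma,G)$ containing $\rho$ and $\rho'$.

If $\pi_1(G)$ has no torsion, the lifts in (ii) can be ignored. Indeed, choose each $\tilde P_i'$ conjugate to $\tilde P_i$. Their product lies in $\pi_1(G)$ and has no $\mathbb R^k$ component, so it has finite order and equals 1.

## 4. Completeness of the Wilson line phases

We now show that (iii) implies (iv). Two lemmas are needed.

**Lemma 1.** *Every $\rho'$ sufficiently close to $\rho$ is conjugate to some $\rho_a$.*

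We use the slice theorem for conjugation in a compact Lie group $K$. For $g\in K$ there is a ball $B$ about 0 in the Lie algebra of $Z_K(g)$ with two properties.

- (S1) Every element near $g$ is conjugate, by an element near 1, to $ge^\xi$ with $\xi\in B$ small.
- (S2) If $kge^\xi k^{-1}=ge^{\xi'}$ with $\xi,\xi'\in B$, then $k$ commutes with $g$ and $k\xi k^{-1}=\xi'$.

Let $Z$ be the centralizer of the $U_j$. By (S1) we may assume $U_1'=U_1e^{\xi_1}$. For $d=2$, (S2) puts $U_2'$ in $Z_G(U_1)$, and (S1) in that group allows us to assume $U_2'=U_2e^{\xi_2}$ with $\xi_2\in\mathrm{Lie}\,Z$. By (S2) in $Z_G(U_1)$, the matrix $U_1'$ commutes with $U_2$ and $\xi_2$. By (S2) in $G$, these in turn commute with $\xi_1$. Thus

$$\rho'(t_\ell)=\rho(t_\ell)e^{a(\ell)},$$

where $a$ is the linear map with $a(\ell_j)=\xi_j$. Its values commute and lie in $\mathrm{Lie}\,Z$.

Put $k=P^{-1}P'$. The relation $rt_\ell r^{-1}=t_{\zeta\ell}$, used for both $\rho$ and $\rho'$, gives

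$$k\,U_je^{a(\ell_j)}k^{-1}=U_j\exp\big[P^{-1}a(\zeta\ell_j)P\big].$$

By (S2), $k\in Z$ and $P'a(y)P'^{-1}=a(\zeta y)$.

Now $P$ and $P'$ are nearby elements of the compact group generated by $Z$ and $P$, in which $Z$ has finite index. By (S1), $P'=hPe^\xi h^{-1}$ with $h\in Z$ and $\xi$ small and commuting with $P$. Since $P^m=P'^m=1$, we have $\xi=0$. Hence $h^{-1}ah$ is a Wilson line of $\rho$, and $h^{-1}\rho'h=\rho_{h^{-1}ah}$. ∎

**Lemma 2.** *If $a,b$ are Wilson lines of $\rho$, there is $h\in Z(\rho)$ such that all values of $a$ commute with all values of $hbh^{-1}$.*

For $d=1$, choose $h$ to maximize the invariant inner product of $a(1)$ with $hb(1)h^{-1}$. Their commutator is then orthogonal to $\mathrm{Lie}\,Z(\rho)$. It also lies in that algebra, so it vanishes.

For $d=2$, let $\mathfrak z_1$ be the eigenspace of $\mathrm{Ad}\,P$ with eigenvalue $\zeta$ in the complexification of $\mathrm{Lie}\,Z$. Let $H$ be the identity component of $Z(\rho)$. Wilson lines have the form $a(y)=yX+\bar y\bar X$, where $X\in\mathfrak z_1$ is *normal*, meaning $[X,\bar X]=0$. We use two known results.

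- (Vinberg [13]) The $H_{\mathbb C}$-orbit of an element of $\mathfrak z_1$ is closed if and only if the element is semisimple. All Cartan subspaces, that is, maximal commuting subspaces of $\mathfrak z_1$ consisting of semisimple elements, are conjugate under $H_{\mathbb C}$.
- (Kempf and Ness [16]) An $H_{\mathbb C}$-orbit is closed if and only if it contains a normal element. Its normal elements then form one $H$-orbit.

Let $X,X'$ correspond to $a,b$. Take a subspace $\mathfrak c\subset\mathfrak z_1$ containing $X$, maximal subject to $\mathfrak c+\bar{\mathfrak c}$ being abelian. We claim that $\mathfrak c$ is a Cartan subspace.

Otherwise some semisimple $S\in\mathfrak z_1\setminus\mathfrak c$ commutes with $\mathfrak c$. Since the elements of $\mathfrak c$ are normal, the centralizer of $\mathfrak c$ equals that of $\mathfrak c+\bar{\mathfrak c}$. It is therefore the complexification of a compact subalgebra stable under $\mathrm{Ad}\,P$. Applying the two results in this subalgebra, we conjugate $S$ to a normal element while fixing $\mathfrak c$ pointwise. Adding that element to $\mathfrak c$ contradicts maximality.

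It follows that $X'$ is $H_{\mathbb C}$-conjugate to an element of $\mathfrak c$. Both elements are normal, so they are $H$-conjugate. ∎

Write $\rho\approx\rho'$ if (iv) holds. This relation is symmetric, because $(\rho_a)_{-a}=\rho$. To see that it is transitive, take two Wilson lines $a,b$ of $\rho$ and put $b'=hbh^{-1}$ as in Lemma 2. Then $b'-a$ is a Wilson line of $\rho_a$, and

$$(\rho_a)_{b'-a}=h\rho_bh^{-1}.$$

Thus $\approx$ is an equivalence relation. Its classes are open by Lemma 1, so each connected component lies in one of them. This completes the proof of Theorem 1.

## 5. The Hosotani mechanism and physical symmetry

For bulk fields in the background field gauge, the effective potential obeys $V_{\rm eff}[a;\rho]=V_{\rm eff}[0;\rho_a]$ [1,3]. By Theorem 1, $\rho_a$ runs over the entire class of $\rho$, up to conjugation, as $a$ varies. Minimizing over constant Wilson lines from any starting point is therefore the same as minimizing $V_{\rm eff}[0;\rho']$ over all $\rho'$ in the class. **The set of vacua and their physical symmetries depend only on the class and the matter content**, for every compact connected gauge group.

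No classical vacuum is lost by considering only constant potentials. A flat potential on $\mathbb R^d$ can be gauged to zero, which turns $\rho$ into a constant $\rho'$ in the same class. Returning to $\rho$ by (iv) produces a constant potential. The combined gauge transformation preserves $\rho$.

The restriction to $d\le2$ matters. On $T^3$ the trivial $Spin(7)$ bundle carries a flat connection that cannot be deformed to the trivial one through flat connections [17]. There (i) does not imply (iv).

The lifts in (ii) matter as well. For $SO(3)$ on $T^2/Z_3$, let $P$ be the cyclic permutation of the three axes, and compare

$$U_1=1\qquad\text{with}\qquad U_1=\mathrm{diag}(1,-1,-1).$$

In both cases every $P_i$ is a rotation by $2\pi/3$, so all traces at the fixed points agree. The second set has no nonzero Wilson line, so by (iv) it is inequivalent to the first. It forms a sixth class, besides the five counted for $SO(3)$ in Ref. [7].

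## 6. Standard representatives

On $S^1/Z_2$ the classes are simply the pairs of conjugacy classes with $P_i^2=1$. On $T^2/Z_m$ we must find which conjugacy classes can occur together.

Fix a maximal torus $\mathbb T$ with Weyl group $W$. Put $e(v)=\exp(2\pi iv)\in\mathbb T$ and $Q=\{v:e(v)=1\}$. For simply connected $G$, $Q$ is the coroot lattice.

Let $L\supset\mathbb T$ be a connected subgroup whose root system has type $A_1^kA_2^l$. Choose a root $\beta$ in each $A_1$ and simple roots $\alpha,\alpha'$ in each $A_2$. Let $\varphi_\beta$ and $\varphi_\alpha$ be the corresponding homomorphisms from $SU(2)$ and $SU(3)$. With $\omega=e^{2\pi i/3}$ and $Y$ a cyclic permutation matrix of order three, define

$$\delta=\sum\beta^\vee,\qquad \epsilon=\sum\alpha^\vee,$$

$$n=\prod\varphi_\beta(i\sigma_1)\prod\varphi_\alpha(Y),\qquad n_0=\prod\varphi_\beta(i\sigma_3)\prod\varphi_\alpha\big(\mathrm{diag}(\omega,1,\omega^2)\big).$$

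Call $v$ *adapted* to $L$ if

$$\beta(v)\equiv\tfrac12,\qquad \alpha(v)\equiv\alpha'(v)\equiv\tfrac13\pmod 1. \tag{4}$$

This says that $z=e(v)n_0^{-1}$ is central in $L$. The element $zn$ is then conjugate to $e(v)$. Below, $\sim$ denotes conjugacy.

**Theorem 2.** *Let $G$ be compact and connected. The classes on $T^2/Z_m$ with vanishing 't Hooft flux are exactly those of the following boundary conditions.*

*(a) For $m=2,3$: the diagonal ones, with $P,U_1,U_2\in\mathbb T$.*

*(b) For $m=4$: $P=zn$ and $U_1=e(u)$, where $l=0$, both $u$ and $v$ are adapted, and $2u,4v\in Q$. Here*

$$P\sim e(v),\qquad U_1P\sim e(v+u-\delta/4),\qquad U_1P^2\sim e(2v+u). \tag{5}$$

*(c) For $m=6$: $P=zn$ and $U_1=e(\delta/3+\epsilon/2)$, where $v$ is adapted and $6v\in Q$. Here*

$$P\sim e(v),\qquad U_1P^2\sim e(2v+\delta/3),\qquad U_1P^3\sim e(3v+\epsilon/2). \tag{6}$$

*It suffices to use those $L$ whose roots are generated by a subset of the simple roots of $G$, except that the long roots of a factor $G_2$ must also be allowed as an $A_2$. The representative can be chosen so that the rank of $Z(\rho)$ is the largest in its class and equals $\mathrm{rank}\,G-k-2l$.*

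The case $L=\mathbb T$ gives the diagonal conditions. For simply connected $G$, Theorem 1 says that two members of the list are equivalent exactly when their vectors at each fixed point agree up to $W$ and $Q$. The two theorems together thus give the full classification.

The proof has four steps. The flux is constant on a class by Theorem 1 (iii).

**Step 1: maximizing the rank.** Choose $\rho$ in the class so that $Z(\rho)$ has the largest rank. Let $S$ be a maximal torus of $Z(\rho)$, and let $L$ be the centralizer of $S$ in $G$. Then $L$ is connected and contains $\rho(\Gamma)$. In a suitable basis its roots are generated by a subset of the simple roots.

Let $\mathfrak l'$ be the semisimple part of $\mathrm{Lie}\,L$, and let $\mathfrak k\subset\mathfrak l'$ be the subalgebra fixed by $U_1,U_2$. A vector of $\mathfrak k$ fixed by $P$ lies in $\mathrm{Lie}\,Z(\rho)$ and commutes with $S$. It therefore lies in $\mathrm{Lie}\,S$, which is central in $\mathrm{Lie}\,L$, so it is zero. An automorphism of a nonzero semisimple Lie algebra always has a nonzero fixed vector [18]. Hence $\mathfrak k$ is abelian.

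The same conclusion holds for every $\rho_a$ with $a$ taking values in $\mathfrak l'$. Indeed, $Z(\rho_a)$ contains $S$, which is again a maximal torus by our choice of $\rho$.

**Step 2: $\mathrm{Ad}\,P$ has no eigenvalue $\zeta$ on $\mathfrak k_{\mathbb C}$.** Suppose $X\ne0$ is such an eigenvector. Since $\mathfrak k$ is abelian, $a(y)=cyX+\overline{cy}\,\bar X$ is a Wilson line for every $c\in\mathbb C$.

As $\mathfrak l'$ has no centre, there is a common eigenvector $E\in\mathfrak l'_{\mathbb C}$ of $\mathfrak k$, $U_1$ and $U_2$ with $[X,E]=\mu E$ and $\mu\neq0$. If $\rho(t_\ell)$ acts on $E$ by the phase $\chi(\ell)$, then $\rho_a(t_\ell)$ acts by

$$\chi(\ell)\,e^{2i\,\mathrm{Im}(c\mu\ell)}.$$

Every real linear function of $\ell$ has the form $\mathrm{Im}(c\mu\ell)$, so we can choose $c$ to make this phase trivial. The translations of $\rho_a$ then fix both $X$ and $E$, which do not commute. This contradicts Step 1.

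**Step 3: the simple factors of $L$.** The flux vanishes, so $U_1,U_2$ lie in the identity component of their own centralizer. Being central there, they lie in each of its maximal tori. One of these contains $S$, and we take it as $\mathbb T$.

Since $\mathfrak k$ is abelian, it is the Cartan subalgebra $\mathfrak l'\cap\mathrm{Lie}\,\mathbb T$. Hence $P$ normalizes $\mathbb T$ and defines an element $w$ of the Weyl group of $L$. Moreover,

$$\text{no root of } L \text{ is trivial on both } U_1 \text{ and } U_2. \tag{7}$$

The eigenvalues of $w$ on $\mathfrak k$ are $m$-th roots of unity other than $1,\zeta,\bar\zeta$. For $m=2,3$ there are none. Thus $L=\mathbb T$, which proves (a).

For $m=4,6$, consider one simple factor of $L$, and let $\tau$ be the image of $U_1$ in its adjoint group. The image of $U_2$ is $w(\tau)$.

For $m=4$ we have $w=-1$, and (1) gives $\tau^2=1$. By (7), every root takes the value $-1$ on $\tau$. No sum of two roots can then be a root, so the factor is $A_1$.

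For $m=6$ we have $(1+w)(1+w+w^2)=0$. The identity

$$1=(1+w+w^2)-w(1+w)$$

splits the root lattice into the orthogonal direct sum of the kernels of $1+w$ and $1+w+w^2$. The coroot lattice splits likewise. A shortest nonzero vector must lie in one summand. Short roots are shortest in the root lattice, and coroots of long roots are shortest in the coroot lattice. So every root lies in one of two orthogonal subspaces, and by irreducibility one subspace is zero. There are two cases.

- *$w=-1$.* Then (1) gives $\tau^3=1$, and by (7) every root has the value $\omega^{\pm1}$ on $\tau$. A multiple bond in the Dynkin diagram gives roots $\lambda,\lambda+\lambda',\lambda+2\lambda'$ with $\lambda'$ a root, and one of the three would be trivial on $\tau$. So the factor is simply laced. Adjacent simple roots have equal values, since their sum is a root. A chain of three would then sum to a root trivial on $\tau$. Finally, $-1$ is not in the Weyl group of $A_2$. The factor is $A_1$.

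- *$1+w+w^2=0$.* The rank is even, and (1) gives $\tau^2=1$. Evaluation on $(\tau,w(\tau))$ maps the root lattice to a group of order four, with no root in the kernel. Suppose the diagram contains a chain of four nodes. Two of its five partial sums, including the empty one, have the same image, and their difference is a root. This is impossible, which leaves $A_2$, $B_2$, $G_2$ and $D_4$. The Weyl group of $B_2$ has no element of order three. In that of $D_4$ such an element is a signed 3-cycle and fixes a vector. The factor is therefore $A_2$ or $G_2$.

In the $G_2$ case, $w$ lies in the Weyl group of the long roots. We may then replace this factor of $L$ by its subgroup $SU(3)$.

**Step 4: the explicit form.** In each adjoint factor, $w$ fixes no vector of the Cartan subalgebra, so all its lifts are conjugate under the torus. After conjugating by $\mathbb T$ we have $P=zn$ with $z$ central in $L$. Define $v$ by $e(v)=zn_0$. It is adapted, and $P^m=1$ means $mv\in Q$.

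For $m=4$, write $U_1=e(u)$. Step 3 shows that $u$ is adapted. Since $P^2$ is central in $L$, relation (1) is equivalent to $2u\in Q$. We have $U_1=z_1n_0$, with $z_1=e(u-\delta/4)$ central in $L$. In $SU(2)$ the product $(i\sigma_3)(i\sigma_1)$ is conjugate to $i\sigma_3$. Hence $U_1P\sim z_1zn_0$. Also $P^2=e(2v)$. This gives (5).

For $m=6$, the identity $1=\zeta-\zeta^2$ gives $U_1=U_2\,w(U_2)^{-1}$. The central part of $U_2$ cancels in this expression. What remains is a diagonal element of order three in each $SU(2)$ and a diagonal involution in each $SU(3)$. After relabelling roots, $U_1=e(\delta/3+\epsilon/2)$. Conversely, this element satisfies (1) in each factor.

To obtain (6), note that $n^2$ is central in the $SU(2)$ factors and $n^3$ is trivial in the $SU(3)$ factors. In the remaining factors, multiplying the power of $n$ by a diagonal element does not change its conjugacy class.

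These computations also show that all the data in (b) and (c) define boundary conditions. Their flux vanishes because $U_1,U_2\in\mathbb T$. Finally, $S$ is the connected centre of $L$, so it has dimension $\mathrm{rank}\,G-k-2l$. ∎

## 7. Classes in the exceptional models

For the simply connected exceptional groups the numbers of classes are as follows. The fixed points are regarded as labelled.

| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $S^1/Z_2$ | 4 | 9 | 9 | 16 | 9 |
| $T^2/Z_2$ | 12 | 45 | 61 | 136 | 61 |
| $T^2/Z_3$ | 12 | 37 | 161 | 123 | 74 |

For $G_2$ there are 15 classes on $T^2/Z_4$ and 11 on $T^2/Z_6$.

Conjugacy classes with $g^m=1$ are the $W$-orbits in $V=Q/mQ$. By Kac's classification [19], the five groups have $2,3,3,4,3$ orbits for $m=2$ and $3,4,8,6,5$ for $m=3$. Any family of that many disjoint, nonempty, invariant sets is therefore the set of orbits. The first row of the table follows at once.

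Call a tuple of orbits *allowed* if it has representatives with sum zero. By Theorems 1 and 2, the classes are the allowed quadruples for $m=2$ and the allowed triples for $m=3$. Shortest coroots are normalized to square 2, and $Q^*$ is the dual lattice.

### $T^2/Z_2$

**$G_2$.** Here $V=\mathbb F_2^2$, with orbits $0$ and $A$. A quadruple is allowed unless exactly one entry is $A$. This gives 12.

**$F_4$.** Here $Q$ is the $D_4$ lattice, and $K=2Q^*/2Q$ is an invariant subgroup of order four. The orbits are $0$, $K\setminus0$ and $A=V\setminus K$. There are 12 allowed quadruples without $A$, and none with one $A$. With two or more, the sum can be made to vanish in $V/K$, and then in $V$, since $A$ is a union of cosets. The total is $12+24+8+1=45$.

**$E_6,E_7,E_8$.** The radical of the inner product modulo 2 has order $c=1,2,1$ respectively. The orbits are its elements, together with the sets $A$ and $B$ of the other vectors with $v^2/2$ odd and even. In $E_7$, adding the nonzero radical element exchanges $A$ and $B$.

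In an $A_5$ subdiagram, the pairs

$$(\alpha_1,\alpha_2),\quad(\alpha_1,\alpha_3),\quad(\alpha_1,\alpha_2+\alpha_4),\quad(\alpha_1+\alpha_3,\alpha_1+\alpha_5)$$

together with their sums realize $AAA$, $AAB$, $ABB$ and $BBB$. So every quadruple with three entries outside the radical is allowed. So is every quadruple with four, since both pairs can be made to sum to the same vector of $A$. With two such entries, one is determined by the other three, and a single one is impossible. The total is

$$c^3+12c^2+32c+16=61,\ 136,\ 61 .$$

### $T^2/Z_3$

**$G_2$.** Here $V=\mathbb F_3^2$ has an invariant line $K$. The orbits are $0$, $K\setminus0$ and $A=V\setminus K$. The numbers of allowed triples with zero, one, two and three entries $A$ are $5,0,6,1$. The total is 12.

**$F_4$.** Here $V=\mathbb F_3^4$ with the standard form. The nonzero orbits are labelled by $v^2=0,1,2$. The form is a sum of two hyperbolic planes, so it contains two independent vectors with any given Gram matrix. Hence all 27 triples of nonzero orbits are allowed. Triples containing $0$ add $1+9$, giving 37.

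For the groups $E_n$ we use one fact about roots. If the sum of roots $\alpha,\beta$ has square 2 modulo 3, then

$$\alpha\cdot\beta=-1\quad\text{or}\quad\alpha=\beta, \tag{8}$$

and in both cases $\alpha+\beta$ is congruent to a root modulo $3Q$.

**$E_6$.** The radical $K=3Q^*/3Q$ has order three. The roots are distinct modulo $3Q^*$, whose nonzero vectors have square at least 12. The eight orbits are:

- the three elements of $K$;
- the three translates $A_\kappa$ ($\kappa\in K$) of the set of roots;
- the sets $I$ and $B$ of vectors outside $K$ with square 0 and 1.

There are 9 allowed triples within $K$. With exactly one entry in $K$ there are $3\cdot3\cdot5=45$. The five-dimensional space $V/K$ contains two hyperbolic planes, and $I$ and $B$ are unions of cosets of $K$. So every triple of the five remaining orbits that involves $I$ or $B$ is allowed. By (8), $(A_\kappa,A_{\kappa'},A_{\kappa''})$ is allowed exactly when $\kappa+\kappa'+\kappa''=0$. The total is $9+45+(125-27)+9=161$.

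**$E_7$.** Here $V=Q^*/3Q^*$. The nonzero orbits are:

- $A$, the roots, and $C$, the other vectors of square 2;
- $B$, the vectors of square 1;
- $M$, the weights $\mu$ of the $\mathbf{56}$, and $I$, the other nonzero vectors of square 0.

Five types of triples are forbidden.

- $AAC$ is excluded by (8).
- $MMC$ and $MMI$ are excluded because $\mu+\mu'$ is zero, a root, a vector of square 4, or $2\mu\equiv-\mu$.
- $MAI$ is excluded because $\mu+\alpha$ has square 0 modulo 3 only if $\mu\cdot\alpha=-1$. It is then a weight of the $\mathbf{56}$.
- $MAA$ would require $\mu+\alpha+\beta\in3Q^*$ with $\alpha\ne\beta$. This vector is nonzero, since $\mu\notin Q$. Its square is at most $23/2$, below the minimum $27/2$ of $3Q^*$.

All other triples of nonzero orbits are allowed. To see this, use the sublattice $A_7$ to identify $V$ with the vectors in $\mathbb F_3^8$ of sum zero. The square of a vector is its number of nonzero entries modulo 3. The orbit $A$ consists of the permutations of `+-000000` and `++++----`, and $M$ of the vectors with six equal nonzero entries and two zeros.

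Three equal entries are always allowed. For the rest, any three of $a,b,a+b,a-b$ sum to zero with suitable signs, and the following pairs cover every case.

| $a$ | $b$ | Orbits of $a,b,a+b,a-b$ |
|---|---|---|
| `++++++00` | `++--0000` | $M,B,B,B$ |
| `++++++00` | `000000+-` | $M,A,C,C$ |
| `++++++00` | `-00000+0` | $M,A,M,B$ |
| `++++++00` | `00000+++` | $M,I,C,B$ |
| `++++++00` | `+++00000` | $M,I,I,I$ |
| `+++00000` | `000++--0` | $I,B,B,B$ |
| `+++00000` | `000+-000` | $I,A,C,C$ |
| `+++00000` | `-00+0000` | $I,A,I,B$ |
| `+++00000` | `00+++000` | $I,I,C,B$ |
| `+++00000` | `+-000000` | $I,A,A,A$ |
| `+-000000` | `00+-0000` | $A,A,B,B$ |
| `+-000000` | `00++++-0` | $A,C,B,B$ |
| `++--0000` | `+-00+-00` | $B,B,C,C$ |

The forbidden types account for 18 ordered triples. The total is $1+15+125-18=123$.

**$E_8$.** The nonzero orbits are $A,B,C$ as above, and the set $I$ of all nonzero vectors of square 0. The embedding $E_7\subset E_8$ preserves these labels, because a root of $E_8$ orthogonal to a given root modulo 3 is exactly orthogonal to it. By the table and (8), only $AAC$ is forbidden. The total is $1+12+64-3=74$.

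### $G_2$ on $T^2/Z_4$ and $T^2/Z_6$

Write $(n_1n_2n_3)$ for $\mathrm{diag}(\zeta^{n_1},\zeta^{n_2},\zeta^{n_3})\in SU(3)\subset G_2$. The Weyl group permutes the $n_i$ and reverses their overall sign. The long root $n_1-n_2$ has coroot $(1,-1,0)$, and the short root $n_3$ has coroot $(-1,-1,2)$. Let $J$ be the class of involutions.

For $m=4$ the conjugacy classes are $1$, $J$, $(130)$ and $(112)$. If $U_1P^2=1$, then $U_1P\sim P$, which gives four classes. Suppose next that $U_1P^2\in J$. If one of $P,U_1P$ is trivial, the other is in $J$, which gives two more. All nine remaining pairs occur. Five are diagonal, by

$$(220)(202)=(022),\quad (130)^2=(112)^2=(220),\quad (130)(112)=(202).$$

The pairs $(J,(130))$ and $(J,(112))$ come from (5) with $u=v$ and one long or short root. They also occur in reverse order, since $gh\sim hg$. The total is 15.

For $m=6$ there are seven diagonal classes, with $P$ in $1$, $J$, $(240)$, $(222)$, $(150)$, $(114)$ or $(123)$. For $L\neq\mathbb T$, (6) always gives $U_1P^3\in J$, and the following pairs $(P,U_1P^2)$.

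| Block | Adapted $e(v)$ | $(P,\ U_1P^2)$ |
|---|---|---|
| long $A_1$ | $(j,\,j+3,\,-2j-3)$ | $(J,(240))$, $((114),(240))$ |
| short $A_1$ | $(j,\,3-j,\,3)$ | $(J,(222))$, $((123),(240))$ |
| $A_2$ | $(2j+2,\,2j,\,2j-2)$ | $((240),(240))$ |

Only $((123),(240))$ coincides with a diagonal class. The total is 11.

## 8. Classes in the $Sp(N)$ models

For $Sp(N)$ of rank $N$, the number of classes on $T^2/Z_m$ is the coefficient of $t^N$ in $F_m(t)$, where

$$F_2=\frac{(1-t^2)^3}{(1-t)^8},\qquad F_3=\frac{1-t^3}{(1-t)^5},$$

$$F_4=\frac{(1-t^4)^2}{(1-t)^6(1-t^2)^2},\qquad F_6=\frac{(1-t^6)^2}{(1-t)^4(1-t^2)^2(1-t^3)^2}. \tag{9}$$

To derive this, note that a long root $\beta=2e_i$ cannot serve as an $A_1$ in Theorem 2. With $Q=\mathbb Z^N$, neither $2u\in Q$ nor $6v\in Q$ permits the value $\frac12$ modulo 1. So every class has a representative in $U(N)$. It acts on $\mathbb C^{2N}$ as $E\oplus\bar E$, where $E$ is an $N$-dimensional representation of $\Gamma$.

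An irreducible representation of $\Gamma$ is induced from a character $\chi$ of $\Lambda$ together with a character of its stabilizer in $Z_m$. There are $n$ orbits of characters $\chi$ with nontrivial stabilizer, of orders $m_1,\dots,m_n$. The $j$-th gives a family of $m_j$ representations of dimension $m/m_j$, whose sum we call $D_j$. Every other irreducible representation deforms to any $D_j$ as $\chi$ varies. By Theorem 1 we need only consider sums of members of these families.

The trace of $t_\ell r^k$ is

$$\sum_\chi\chi(\ell)\,\mathrm{Tr}\,(r^k|E_\chi),$$

where $E_\chi$ is the $\chi$-eigenspace and the sum runs over those $\chi$ fixed by $r^k$. The elements $t_\ell r^k$ with $r^k\ne1$ are exactly the conjugates of the nontrivial powers of the $\gamma_i$. Characters of $\Lambda$ are linearly independent. Hence two representations of equal dimension have the same eigenvalues at all fixed points exactly when, for each $\chi$, they differ by a multiple of the regular representation of the stabilizer. This means that they differ by $\sum\nu_jD_j$ with $\sum\nu_j=0$.

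Eigenvalues determine conjugacy in $Sp(N)$, so we apply this to $E\oplus\bar E$. Complex conjugation preserves each family, except that for $m=3$ it exchanges two of them, for which the $\nu_j$ must then be equal. Each preserved family has a self-conjugate member. That member has even multiplicity in $E\oplus\bar E$, so $\nu_j$ is even.

We obtain a unique representative by trading every other $2D_j$, or $D_2+D_3$ when $m=3$, for $2D_1$. Each of these has rank $m$. There are $3,1,2,2$ such relations for $m=2,3,4,6$, which gives the numerators in (9). The denominators count the members of the families up to complex conjugation:

- for $m=2$, eight of dimension one;
- for $m=3$, five of dimension one;
- for $m=4$, six of dimension one and two of dimension two;
- for $m=6$, four of dimension one, two of dimension two and two of dimension three.

## 9. Summary

For any compact connected gauge group on $S^1/Z_2$ or $T^2/Z_m$, an equivalence class of boundary conditions is swept out by the constant Wilson lines of any one of its members. The Hosotani mechanism therefore acts on the whole class. In the absence of 't Hooft flux, the classes are given by the list in Theorem 2. Boundary conditions can then force a reduction of rank only on $T^2/Z_4$ and $T^2/Z_6$, and only through $SU(2)$ and $SU(3)$ blocks, even in $E_8$.

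Several matters are not settled here.

1. For $F_4,E_6,E_7,E_8$ on $T^2/Z_4$ and $T^2/Z_6$, and for $Spin(N)$, Theorem 2 lists the classes, but we have not evaluated their number.

2. With nonzero 't Hooft flux, Theorem 1 and Steps 1 and 2 of Section 6 remain valid. We have not listed the blocks that then arise.

3. Twists by outer automorphisms, and orbifolds of dimension three or more, require a separate treatment.

4. A dynamical principle that selects one class among the others is still lacking.
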